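\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wG}{\widehat{G}}

\begin{document}

\title{Fuglede's Conjecture in $\ZZ_4\times\ZZ_{2^n}$ and $\ZZ_9\times\ZZ_{3^n}$,
and Spectral Sets in $\ZZ_{p^2}\times\ZZ_{p^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tiles and spectral sets in the groups $\ZZ_{p^2}\times\ZZ_{p^n}$ are studied
by decomposing complementary pairs of positive definite functions.
It is shown that the size of every spectral set is a power of $p$, and that
Fuglede's conjecture holds in both directions for $p=2,3$ and all $n$,
and for $n\le3$ and all $p$.
The remaining cases are shown to follow from a finite combinatorial
condition on $p$, which is not decided here for $p\ge5$.
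\end{abstract}

\section{Introduction}

A nonempty subset $A$ of a finite abelian group $G$ is {\em spectral} if there
is a set $B$ of $|A|$ characters of $G$, called a {\em spectrum}, such that
$(\chi(x))_{\chi\in B,\,x\in A}$ is a complex Hadamard matrix.
It is a {\em tile} if there is a set $C$, called a {\em complement}, such that
the translates $A+c$ $(c\in C)$ partition $G$.
{\em Fuglede's conjecture} \cite{Fug} for $G$ asserts that the spectral sets
are exactly the tiles.

The conjecture was disproved by Tao \cite{Tao}. Among $p$-groups, it fails
in $\ZZ_8^3$ \cite{KM} and in $\ZZ_p^4$ for odd $p$ \cite{Aten,Mat}.
It is known to hold in $\ZZ_{p^n}$ \cite{Laba,FFS}, in $\ZZ_p^2$ \cite{IMP},
in $\ZZ_p\times\ZZ_{p^2}$ \cite{Shi}, and more generally in
$\ZZ_p\times\ZZ_{p^n}$ \cite{Zhang}. The group $\ZZ_{p^2}\times\ZZ_{p^2}$ was
treated by Zhou \cite{Zhou}.

In this paper, we consider $\ZZ_{p^2}\times\ZZ_{p^n}$ for arbitrary $n$.
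We prove that every spectral set has size a power of $p$. We prove Fuglede's
conjecture for all $n$ when $p=2$ or $3$, and for all $p$ and $n$ when
$|A|\le p^2$ or $|A|\ge p^n$ (Theorem \ref{thm:main}). In particular, it holds
in $\ZZ_{p^2}\times\ZZ_{p^3}$ for every $p$.
We do not settle the case $p\ge5$, $p^3\le|A|\le p^{n-1}$. There we show that
the conjecture follows from a condition on subsets of
$\ZZ_{p^2}\times\ZZ_{p^2}$ which does not involve $n$.

The averaged difference functions and complementary pairs of
Section \ref{sec:w} are those of Kiss, Matolcsi, Matolcsi and Somlai
\cite{KMMS}. We classify the pairs that do not split along a subgroup in
Sections \ref{sec:loc} and \ref{sec:class}, and construct spectra for them in
Section \ref{sec:arr}. The proofs do not depend on the cases listed above.

\section{Weights and tight subgroups}\label{sec:w}

Let $G$ be a finite abelian $p$-group, with dual group $\wG$ written
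additively. A {\em weight} is a function $h\ge0$ on $G$ with nonnegative Fourier
transform $\hat h$, such that $h(0)=1$ and $h(ux)=h(x)$ for all integers $u$
prime to $p$. Put $h(K)=\sum_{x\in K}h(x)$, and $h(K'/K)=h(K')/h(K)$ for
subgroups $K\le K'$. The {\em dual} $h^*=\hat h/h(G)$ is a weight on $\wG$.
We have $h^{**}=h$ and $h^*(K^\perp)=|K^\perp|h(K)/h(G)$. Hence, if $[K':K]=p$,
\begin{equation}\label{eq:dual}
h(K'/K)\,h^*(K^\perp/K'^\perp)=p,\qquad 1\le h(K'/K)\le p .
\end{equation}
If $W/N\cong\ZZ_p^2$, then summing over the $p+1$ intermediate subgroups gives
\begin{equation}\label{eq:plane}
\sum_{N<K<W}h(K/N)=h(W/N)+p .
\end{equation}

Given a family of $m$-subsets $A$ of $G$, let $h(x)$ be the average of
$|A\cap(A+ux)|/m$ over all members $A$ and all units $u$ modulo $|G|$. Then $h$
is a weight with $h(G)=m$, and we say that $h$ is {\em realized} by the family.
By Galois conjugation, $h^*(\chi)=0$ if and only if $\chi$ sums to zero on
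every member. A {\em $K$-cell} is a nonempty intersection of a member with a
coset of $K$. The number $h(K)$ is the average size of the $K$-cell containing a
point. If $[K':K]=p$, then $h(K'/K)=1$ if and only if every $K'$-cell is a
$K$-cell, and $h(K'/K)=p$ if and only if every $K'$-cell consists of $p$
$K$-cells of equal size. A weight $h$ is {\em arithmetic} if $h$ or $h^*$ is
realized.

Suppose that $h,h'$ are weights and $hh'$ vanishes outside $0$. Parseval's
identity gives $|G|=h(G)h'(G)\sum_\chi h^*(\chi)h'^*(\chi)$, so
$h(G)h'(G)\le|G|$. This is Delsarte's bound. We call $h,h'$
{\em complementary} if equality holds, in which case $h^*,h'^*$ are also
complementary. The generators of a cyclic group form one orbit under the units.
Thus, for complementary weights and $[K':K]=p$,
\begin{equation}\label{eq:cyc}
\begin{aligned}
1&\in\{h(K'/K),h'(K'/K)\}&&\text{if $K'$ is cyclic,}\\
p&\in\{h(K'/K),h'(K'/K)\}&&\text{if $G/K$ is cyclic.}
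\end{aligned}
\end{equation}
By Delsarte's bound on $K$, the number $\eps(K)=h(K)h'(K)/|K|$ is at most $1$.
We call $K$ {\em tight} if $\eps(K)=1$. This holds if and only if $K^\perp$ is
tight for the dual pair. The pair is {\em irreducible} if no subgroup other
than $0$ and $G$ is tight. Note that a maximal subgroup $M$ with $h(G/M)=1$ is
tight, and so is a subgroup $K$ of order $p$ with $h(K)=p$.

A {\em spectrum of $h$} is a set $Y\subseteq\wG$ with $|Y|=h(G)$ such that $h^*$
vanishes on all nonzero differences of $Y$. If $h$ is realized by a family,
then a spectrum of $h$ is a common spectrum of the members, and a spectrum of
$h^*$ is a common complement. For a subgroup $K$, let $\bar h$ be the weight
on $G/K$ whose value at a coset is the sum of $h$ over that coset divided by
$h(K)$. Its dual is $h^*|_{K^\perp}$. As in \cite{FFS}, we call $h$
{\em homogeneous} if $h(K'/K)\in\{1,p\}$ for all steps of some composition
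series of $G$. By (\ref{eq:dual}), $h^*$ is then homogeneous.

\begin{lem}\label{lem:lift}
If $h|_K$ and $\bar h$ have spectra, then so does $h$. If $h$ is homogeneous,
then it has a spectrum and $h(G)$ is a power of $p$.
\end{lem}
\begin{proof}
If $(h|_K)^*$ vanishes at a character of $K$, then $h^*$ vanishes at all its
extensions, since $h^*\ge0$. Extend each member of a spectrum of $h|_K$ to $G$,
and add a spectrum of $\bar h$, which lies in $K^\perp$. The sum is a spectrum
of $h$. The second assertion is clear for $|G|=p$, and follows by induction.
\end{proof}

\begin{lem}\label{lem:tight}
If $K$ is tight, then $h|_K,h'|_K$ are complementary, and so are
$\bar h,\bar h'$. If $h$ is realized (resp.\ arithmetic), then so are $h|_K$
and $\bar h$.
\end{lem}
\begin{proof}
The first assertion follows from the definition and duality. Let $h$ be
realized. By Delsarte's bound on $K$, every $K$-cell has at most
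$|K|/h'(K)=h(K)$ points. As $h(K)$ is the average, all $K$-cells have the same
size. Hence the $K$-cells realize $h|_K$, and the images of the members in $G/K$
realize $\bar h$. If $h^*$ is realized, apply this to $K^\perp$.
\end{proof}

\begin{lem}\label{lem:small}
If $G$ is cyclic or $G=\ZZ_p\times\ZZ_{p^n}$, then both weights of an
irreducible pair are homogeneous.
\end{lem}
\begin{proof}
If $G$ is cyclic, then $pG$ is tight by (\ref{eq:cyc}), so $|G|\le p$ and the
claim follows. Let $G=\ZZ_p^2$. If $h(G)>p$, then $h(K)>1$ for all $K$ of order
$p$, so $h'(G)=1$ and the pair is reducible. Thus $h(G)=h'(G)=p$. Some $K$ of
order $p$ has $h'(K)>1$, hence $h(K)=1$. So $h$, and likewise $h'$, is
homogeneous.

For $n\ge2$, let $V$ be the subgroup isomorphic to $\ZZ_p^2$. Since
$\eps(V)<1$, we may assume $h(V)<p$. There are $p$ subgroups $K$ of order $p$
with $G/K$ cyclic, and they satisfy $h'(V/K)=p$. By (\ref{eq:plane}) the
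remaining one has $h'(K)=p$, so it is tight, a contradiction.
\end{proof}

\section{Local conditions in $\ZZ_{p^2}\times\ZZ_{p^n}$}\label{sec:loc}

In this section and the next, $G=\ZZ_{p^2}\times\ZZ_{p^n}$ with $n\ge2$, and
$h,h'$ is an irreducible complementary pair of arithmetic weights. Put
\[
P_k=\langle(1,0),(0,p^{n-k-1})\rangle,\qquad V_k=pP_k,\qquad N_k=pV_k .
\]
At {\em step} $k$, where $1\le k\le n-1$, we write $N,V,P$ for $N_k,V_k,P_k$.
Both $P/V$ and $V/N$ are isomorphic to $\ZZ_p^2$. Their intermediate subgroups
are indexed by {\em directions} $s\in\{0,\dots,p-1,\infty\}$:
\[
M_s=\langle V,(s,p^{n-k-1})\rangle\quad(s\ne\infty),\qquad
M_\infty=P_{k-1},\qquad K_s=pM_s .
\]
Define $\lambda=h(V/N)$, $\Lambda=h(P/V)$, and
\[
a_s=h(K_s/N),\quad b_s=\frac{p}{h(V/K_s)},\quad
c_s=h(M_s/V),\quad d_s=\frac{p}{h(P/M_s)} .
\]
These four numbers lie in $[1,p]$, and
\begin{equation}\label{eq:sum}
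b_s=\frac{pa_s}{\lambda},\quad d_s=\frac{pc_s}{\Lambda},\quad
\sum_sa_s=\lambda+p,\quad\sum_sc_s=\Lambda+p .
\end{equation}
We write $\lambda_k,\Lambda_k$ to specify the step, and primes refer to $h'$.
For $k\le n-2$, we have $M_0=V_{k+1}$ and $K_0=N_{k+1}$ at step $k$, and we put
$\mu_k=c_0$ and $\rho_k=p/b_0$. At step $k+1$ we then have
\begin{equation}\label{eq:link}
\lambda=\rho_k\mu_k,\quad a_\infty=\rho_k,\quad b_\infty=p/\mu_k,\quad
c_\infty=\Lambda_k/\mu_k .
\end{equation}

We identify $(\xi,\eta)\in G$ with the character
$(x,y)\mapsto\exp2\pi i(x\xi/p^2-y\eta/p^n)$. Then $V_k^\perp=V_{n-k}$ and
$P_k^\perp=N_{n-k}$. So duality exchanges steps $k$ and $n-k$, the directions $0$
and $\infty$, the numbers $a$ and $d$, the numbers $b$ and $c$, and $\lambda$
and $p^2/\Lambda$.

A direction is {\em outer} if $K_s$ and $G/M_s$ are both cyclic. The outer
directions are $1,\dots,p-1$, together with $\infty$ if $k=1$, and $0$ if
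$k=n-1$. An outer direction is {\em shared} if $b_s=c_s>1$ and $b'_s=c'_s>1$.

\begin{lem}\label{lem:rules}
The following statements hold, also with $h$ and $h'$ interchanged.
\begin{itemize}
\item[\rm(R1)] If $s$ is outer or $0$, then $1\in\{a_s,a'_s\}$.
If $s$ is outer or $\infty$, then $1\in\{d_s,d'_s\}$.
\item[\rm(R2)] Let $k\le n-2$. If $a_s>1$ for all $s\ne\infty$ at step $k+1$,
for example if $\lambda_{k+1}>p$, then $\mu'_k=1$. If $d_s>1$ for all $s\ne0$ at
step $k$, for example if $\Lambda_k<p$, then $\mu'_k=p$.
\item[\rm(R3)] An outer direction with $b_s,b'_s>1$, or with $c_s,c'_s>1$, is
shared.
\item[\rm(R4)] If $h$ is realized and $s$ is shared, then every $M_s$-cell
consists of $p$ $K_s$-cells of equal size. In particular, if its $V$-cells have
equal size, then their number is $1$ or $p$.
\item[\rm(R5)] Steps $1$ and $n-1$ have shared directions. Moreover,
$c_\infty,c'_\infty>1$ at steps $k\ge2$, and $b_0,b'_0>1$ at steps $k\le n-2$.
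\end{itemize}
\end{lem}
\begin{proof}
(R1) is (\ref{eq:cyc}), and (R2) follows from (R1), (\ref{eq:sum}) and
(\ref{eq:link}).

Let $s$ be outer. There are $p$ subgroups $L\ne V$ with $K_s<L<M_s$. Each is
cyclic, since $pL=K_s$. None lies in $pG$, since $M_s=L+V$ does not, so $G/L$ is
cyclic. We have $h(M_s/K_s)=pc_s/b_s$. If $c_s>b_s$, then $h(L/K_s)>1$ for all
$L$, so $h'$ vanishes on $M_s\setminus V$ and $c'_s=1$. Dually, $c_s<b_s$ implies
$b'_s=1$. These two implications, together with those for $h'$, give (R3).

If $s$ is shared, then some $L$ has $h'(L/K_s)>1$. Hence $h(L/K_s)=1$ and
$h(M_s/L)=p$, which gives (R4).

Since $\eps(V_1)<1$, we may assume $\lambda_1<p$, so all $b_s>1$ at step $1$. If
no direction is shared, then $b'_s=1$ for all $s\ne0$. So $a'_0=p$ and $K_0$ is
tight, a contradiction. Thus both weights are positive somewhere on
$P_1\setminus V_1$, which lies in $P_{k-1}\setminus V_k$ for $k\ge2$. The rest
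of (R5) follows by duality.
\end{proof}

\begin{lem}\label{lem:two}
Let $n=2$, and suppose that one of $h,h'$ is realized by a single set $X$. Then
$h(G)=h'(G)=p^2$, and the other weight has a spectrum.
\end{lem}
\begin{proof}
All directions are outer. We first show that one of the weights satisfies
$b_s=c_s$ for all $s$. We may assume $\lambda<p$, so all $b_s>1$. If
$\lambda'<p$, then all directions are shared. If $\Lambda>p$, then all $c_s>1$,
so $b'_s=c'_s=1$ unless $s$ is shared.

It remains to exclude $\lambda<p\le\lambda'$, $\Lambda\le p$. Here
$\Lambda'>p$, since $\eps(V)<\eps(G)$, so $c_s=1$ unless $s$ is shared. For
shared $s$ we have $d_s>1$ and $a'_s>1$, hence $d'_s=a_s=1$ and
$c_s=p/\lambda$. If $r$ directions are shared, then
$\Lambda=1+r(p/\lambda-1)$. We have $r\ge2$, as otherwise some
$h(G/M_s)=1$. Therefore $\lambda>1$.

Suppose that $h$ is realized. The $M_s$-cells for shared $s$ have $p$ points. A
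$V$-cell with $t$ points thus lies in a member of size $t+r(p-t)$. So all
$V$-cells have size $\lambda$, and $\lambda$ divides $p$, a contradiction.
Suppose that $h'$ is realized. As $\lambda>1$, some $a'_s$ equals $1$, so
$\lambda'=p$ and all $V$-cells have $p$ points. For shared $s$, all $K_s$-cells
have the same size $a'_s>1$, by (R4) and $d'_s=1$. So $a'_s=p$ and $K_s$ is tight,
a contradiction.

Hence one weight has $b_s=c_s$ for all $s$, and so it has
$\lambda\Lambda=p^2$, $a_s=d_s$ and ratio $p$ on each $M_s/K_s$. For this proof
only, identify $\wG$ with $G$ by the form $x\eta-y\xi$. Then $M_s^\perp=K_s$, and
$L^\perp=L$ for cyclic $L$ of order $p^2$. By (\ref{eq:dual}), this weight has
the same support as its dual. Whichever of the two weights it is, it follows
that $X$ is a spectrum of the weight complementary to that of $X$.
\end{proof}

\section{The classification of irreducible pairs for $n\ge3$}\label{sec:class}

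Let $n\ge3$. The automorphisms $(x,y)\mapsto(x,y+jp^{n-2}x)$ are transitive on
the outer directions of step $1$. The automorphisms $(x,y)\mapsto(x+jy,y)$ fix
$P_0$ and are transitive on those of step $n-1$. By (R5), we may therefore
assume that $\infty$ is shared at step $1$ and $0$ is shared at step $n-1$.
This assumption is preserved by duality. Now $b_0,b'_0,c_\infty,c'_\infty>1$ at
every step.

\begin{lem}\label{lem:excl}
It is impossible that $\mu_1=1$ and that, at step $1$, every $s\ne0$ is shared
and has $a_s=1$.
\end{lem}
\begin{proof}
Suppose that $h$ is realized. At step $1$, every $M_s$-cell with $s\ne0$ has $p$
points. Since $\lambda=p/b_s<p$, some $V$-cell has fewer than $p$ points. Each
of these $p$ $M_s$-cells through it contains another $V$-cell. So some $P$-cell
contains $p+1$ $V$-cells. Two of them lie in one coset of $M_0$, contradicting
$\mu_1=1$.

Suppose that $h^*$ is realized, and consider it at step $n-1$. Every
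$s\ne\infty$ is shared with $d_s=1$, and $b_\infty=1$. So all $K_s$-cells with
$s\ne\infty$ have size $t=h^*(\wG)/p^2$. Since $b_s>1$, some $V$-cell $Q$ has size
$jt$ with $0<j<p$, and so misses a coset of $N$ inside its coset of $V$. The
cosets of the $p+1$ groups $K_s$ through this coset of $N$ partition $Q$. The
one for $\infty$ contains $jt/p$ points, and each of the others contains $0$ or
$t$. Hence $p$ divides $j$, a contradiction.
\end{proof}

\begin{lem}\label{lem:dich}
Up to interchanging $h$ and $h'$, either $\lambda_1=1$ or
$1<\lambda_1<p=\lambda'_1$.
\end{lem}
\begin{proof}
We work at step $1$. If $\lambda,\lambda'>1$, then $\lambda,\lambda'\le p$ by
(R1), and they are not both $p$ as $\eps(V_1)<1$. Suppose that both are less
than $p$. Then every $s\ne0$ is shared, and we may assume $a_0=1$. By
(\ref{eq:sum}),
\[
\lambda\Lambda=p(p-1)+\lambda\mu_1\ge p(p-1)+\lambda\Lambda/p,
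\]
so $\lambda\Lambda\ge p^2$. Since $\eps(P_1)<1$, we get $\lambda'\Lambda'<p^2$.
For $s\ne0$ we have $a_s/d_s=\lambda\Lambda/p^2$, and likewise for $h'$. Thus
$d'_s>1$, whence $d_s=1$ and $\mu_1=p$. The $a_s$ with $s\ne0$ are now all
equal, and they exceed $1$ as $\lambda>1$. So $a'_s=1$ for $s\ne0$. Also
$\lambda_2=p\lambda_1>p$, so $\mu'_1=1$. This contradicts Lemma \ref{lem:excl}
for $h'$.
\end{proof}

\begin{lem}\label{lem:flex}
If $1<\lambda_1<p=\lambda'_1$ and $h'$ is realized, then $h'$ is homogeneous and
$\Lambda'_{n-1}=p$.
\end{lem}
\begin{proof}
Put $\rho=\lambda_1$. At step $1$ we have $a'_s=b'_s$, so $a'_0,a'_\infty>1$ and
$a_0=a_\infty=1$. Hence $\rho_1=\rho$ and $c_\infty=b_\infty=p/\rho$. Some
$a'_s$ equals $1$, because $\rho>1$. So all $V_1$-cells of $h'$ have $p$ points.
Since $a'_\infty>1$, (R4) gives a $P_0$-cell $Q$ whose $p$ $K_\infty$-cells have a
common size greater than $1$. This size divides $p$. Thus $Q$ consists of $p$
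cosets of $\langle(p,0)\rangle$, one for each residue of $x$ modulo $p$.

Suppose that $d'_\infty=1$ at step $k$. Then the $P_k$-cell containing $Q$ has a
point $q$ outside $Q+P_{k-1}$. The set $Q-q$ consists of the points
$(x,p^{n-k-1}t_x)$, $x\in\ZZ_{p^2}$, where the unit $t_x$ depends only on $x$
modulo $p$ and is constant modulo $p$. So $x/t_x$ takes all values in
$\ZZ_{p^2}$, and $h'$ is positive on $P_k\setminus P_{k-1}$. Hence $h$ vanishes
there. We have shown that, at every step,
\begin{equation}\label{eq:full}
d'_\infty=1\quad\Longrightarrow\quad c_s=1\text{ for all }s\ne\infty .
\end{equation}

We prove by induction that at step $k$ we have $c_\infty=p/\rho$ and
$\eps(V_k)=\rho/p$, and, if $k\ge2$, that $\rho_{k-1}=\rho$ and
$\{\mu_{k-1},\mu'_{k-1}\}=\{1,p\}$. This holds for $k=1$. Assume it for some
$k\le n-2$. By (R1) there are two cases.
\begin{itemize}
\item[(i)] $d'_\infty=1$. By (\ref{eq:full}), $\mu_k=1$ and
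$\Lambda=p/\rho<p$. So $\mu'_k=p$.
\item[(ii)] $d_\infty=1$. Then $\Lambda=p^2/\rho$ and
$\Lambda'/p=\eps(P_k)<1$. So $\mu_k=p$, and $c_s=p/\rho$ for all $s\ne0$.
\end{itemize}
We check that $\rho_k=\rho$ when $k\ge2$. If $\mu_{k-1}=1$, then
$\lambda=a_\infty=\rho$, so $a_0=1$, as required. If $\mu_{k-1}=p$, then
$b_\infty=1$ and $\sum_s(b_s-1)=p/\rho-1$. Since $b_0>1$, every outer $s$ has
$b_s<p/\rho$. Also $\lambda'=\rho'_{k-1}<p$, so $b'_s>1$. If $b_s>1$, then (R3)
gives $b_s=c_s\in\{1,p/\rho\}$, which is impossible. Hence $b_0=p/\rho$, as
required. In case (ii) we now have $\lambda_{k+1}=p\rho>p$, so $\mu'_k=1$. By
(\ref{eq:link}), the induction is complete.

At step $n-1$, we cannot have $d'_\infty=1$, for then $h(G/P_{n-2})=1$ by
(\ref{eq:full}). So $\Lambda=p^2/\rho$, and $\eps(G)=1$ gives $\Lambda'=p$. As
$\Lambda<p^2$, some $d_s>1$, and then $d'_s=c'_s=1$. Thus $h'$ is homogeneous
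along a refinement of $0<V_1<\dots<V_{n-1}<G$.
\end{proof}

We call $h$ {\em rigid} if there are $\mu_0,\dots,\mu_{n-1}\in\{1,p\}$, with
$\mu_0=1$ and $\mu_{n-1}=p$, such that at every step $k$,
\[
b_0=c_\infty=p,\qquad b_s=p/\mu_{k-1}\quad(s\ne0),\qquad
c_s=\mu_k\quad(s\ne\infty).
\]
Then $\lambda_k=\mu_{k-1}$ and $\Lambda_k=p\mu_k$, so $h$ is homogeneous and
$h(G)=p^2\mu_1\cdots\mu_{n-2}$. The dual $h^*$ is rigid, with
$\mu^*_k=p/\mu_{n-1-k}$.

\begin{lem}\label{lem:rigid}
If $\lambda_1=1$, then $h$ is rigid.
\end{lem}
\begin{proof}
At step $1$ we have $c_\infty=b_\infty=p$. Assume inductively that at step $k$
we have $c_\infty=p$, $a_\infty=1$ and $\lambda\in\{1,p\}$. By (\ref{eq:sum}),
every $s\ne\infty$ has $d_s=1$ and $c_s=\mu$, where $\mu=\Lambda/p$.

Suppose that $1<\mu<p$. Then $d_\infty>1$, so $d'_\infty=1$ and
$\Lambda'=pc'_\infty>p$. Hence all $c'_s>1$, and all outer directions are
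shared. Fix an outer $s\ne\infty$. As $b_s=\mu<p$, we have $\lambda=p$. So
$k\ge2$, $b_\infty=1$ and $a_s=\mu>1$. The case $k=n-1$ is excluded by
Lemma \ref{lem:excl} for $h^*$. Thus $k\le n-2$ and $\mu'_k=c'_0>1$. We obtain a
contradiction by showing $\mu'_k=1$.

First let $h$ be realized. Since $a_\infty=b_\infty=1$, every $V$-cell consists
of $p$ $N$-cells of equal size. By (R4), each of its $K_s$-cells contains $1$ or
$p$ of them. As $a_s>1$, some $V$-cell $Q$ is a single $K_s$-cell made of $p$
$N$-cells. So $Q$ meets all $p$ cosets of $K_0=N_{k+1}$ in $Q+V$. The $M_s$-cell of
$Q$ is larger than $Q$, so it meets another coset of $M_\infty$. Since
$c_\infty=p$, the same member has a point $q$ in $Q+V_{k+1}$ outside $Q+V_k$. At
step $k+1$, the set $Q-q$ meets $K_t\setminus N$ for all $t\ne\infty$. So
$\mu'_k=1$ by (R2).

Next let $h^*$ be realized, and consider it at step $j=n-k$. There
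$c_0=d_0=1$, and each outer $s$ is shared with $a_s=1$. So every $P_j$-cell
consists of $p$ $V_j$-cells of equal size. By (R4) and $c_s>1$, some $P_j$-cell
is a single $M_s$-cell. Its $V_j$-cells are then $K_s$-cells, hence $N_j$-cells,
and they lie in distinct cosets of $P_{j-1}$. So some $P_{j-1}$-cell lies in one
coset of $N_j\le V_{j-1}$. Thus $h^*$ has $d_t>1$ for all $t$ at step $j-1$. By
(R2), $h'^*(V_j/V_{j-1})=p$, that is, $\mu'_k=1$.

Therefore $\mu\in\{1,p\}$. If $k=n-1$, then $0$ is shared, so $b_0=\mu=p$. Let
$k\le n-2$. If $\lambda=1$, then $b_0=p$. If $\lambda=p$, then $a_0=b_0>1$, so
$a'_0=1$ and $\lambda'=p/b'_0<p$. Every outer $s$ now has $b'_s>1$ and
$b_s=a_s<p$. If $b_s>1$, then (R3) gives $b_s=\mu$, which is impossible. So again
$b_0=p$. Thus $\rho_k=1$, and (\ref{eq:link}) completes the induction. Finally,
$b_0=p$ forces $b_s=p/\lambda$ for $s\ne0$, so $h$ is rigid.
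\end{proof}

\begin{thm}\label{thm:class}
Let $f,g$ be an irreducible complementary pair on $\ZZ_{p^2}\times\ZZ_{p^n}$,
$n\ge3$, where $f$ is arithmetic and $g$ is realized by a single set $X$. Then
$f$ is homogeneous, or $g$ is rigid in suitable coordinates.
\end{thm}
\begin{proof}
If one of $f,g,f^*,g^*$ has $\lambda_1=1$, then $f$ or $g$ is rigid by
Lemma \ref{lem:rigid}, and we are done. Assume otherwise. By
Lemma \ref{lem:dich} for the dual pair, one of $f,g$ has $\Lambda_{n-1}=p$ and
the other has $p<\Lambda_{n-1}<p^2$.

Suppose that the former is $g$. At step $n-1$, the weight $f$ has some $d_s>1$,
so $g$ has $d_s=c_s=1$. Hence $X$ consists of $p$ $V$-cells of equal size. By (R4)
for a shared direction, $X$ lies in a coset of a maximal subgroup. This subgroup
is tight, a contradiction. So the former is $f$.

If $f^*$ is realized, then it is homogeneous by Lemma \ref{lem:flex}, and so is
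$f$. If $f$ is realized, then by Lemmas \ref{lem:dich} and \ref{lem:flex} one of
$f,g$ is homogeneous with $\Lambda_{n-1}=p$. This one is $f$.
\end{proof}

\section{A construction of spectra based on arrays}\label{sec:arr}

A {\em transversal} is a subset of $\ZZ_{p^2}$ having one element in each class
modulo $p$. Since $\Phi_{p^2}(z)=\Phi_p(z^p)$, a character of order $p^2$ never
sums to zero on a transversal. For $\Sigma\subseteq\ZZ_{p^2}$, a
{\em $\Sigma$-array} is a set
\[
\{(e,t)\mid e\in E,\ t\in F_e\}\subseteq\ZZ_{p^2}\times\ZZ_{p^2},
\]
where the {\em base} $E$ and the {\em fibres} $F_e$ are transversals, on which
$t-\sigma e$ is injective for every $\sigma\in\Sigma$. As $t-\sigma e$ is
equidistributed modulo $p$, injectivity is equivalent to
$\sum\exp2\pi i((t-\sigma e)/p^2)=0$.

Write $\Sigma\prec\Sigma'$ if there is a $\Sigma$-array each of whose fibres is
the base of a $\Sigma'$-array. We call $p$ {\em reversible} if the relation
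$\prec$ is symmetric.

\begin{lem}\label{lem:rev}
The primes $2$ and $3$ are reversible.
\end{lem}
\begin{proof}
The transversals of $\ZZ_4$ are the sets $\{v,v+1\}$. The $27$ transversals of
$\ZZ_9$ are the $27$ distinct sets $\{v-u,v,v+u\}$, $u\in\{1,2,4\}$. In both
cases the affine group is transitive on transversals. For a unit $u$, the map
$(e,t)\mapsto(ue+v,ut)$ preserves $\Sigma$-arrays. So if a $\Sigma$-array
exists, then every transversal is the base of one. Hence $\Sigma\prec\Sigma'$
holds exactly when both a $\Sigma$-array and a $\Sigma'$-array exist.
\end{proof}

\begin{lem}\label{lem:build}
Let $n\ge3$, and let $X$ realize a rigid weight $g$. Suppose that $p$ is
reversible or $\min\{|X|,|G|/|X|\}\le p^2$. Then there is a set $Y\subseteq\wG$
of size $|G|/|X|$ such that $g^*$ is positive on $Y-Y$.
\end{lem}
\begin{proof}
Let $\mu_k$ and $\mu^*_k=p/\mu_{n-1-k}$ be the parameters of $g$ and $g^*$.
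Rigidity has the following two consequences for $X$.
\begin{itemize}
\item[(a)] Within a $P_{n-2}$-cell, $x$ is determined by $x$ modulo $p$. This is
because $b_0=p$ at step $n-1$.
\item[(b)] If $k\ge1$ and $\mu_k=1$, then every $P_k$-cell is a $P_{k-1}$-cell.
\end{itemize}
Put
\[
\Sigma_1=\{\sigma\mid g^*(1,\sigma p^{n-2})=0\},\qquad
\Sigma_2=\{\tau\mid g^*(\tau,1)=0\}.
\]
The weight $g^*$ has $c_\infty=p$ at step $1$ and $c_0=p$ at step $n-1$. So we
can choose multiples $\sigma_0\notin\Sigma_1$ and $\tau_0\notin\Sigma_2$ of $p$.

We first find arrays in $X$. If $\mu_{n-2}=1$, then $\lambda_{n-1}=1$ and
$\Lambda_{n-1}=p^2$. By (b), the image of $X$ under
$(x,y)\mapsto(y\bmod p^2,x)$ is a $\Sigma_1$-array, all of whose points have
equally many preimages. Its fibres are the sets of first coordinates of the
$P_{n-2}$-cells.

If $\mu_1=p$, write a $P_1$-cell as $\{(x,y_0+p^{n-2}t)\}$. It has one point for
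each pair of residues of $(x,t)$ modulo $p$. For $\tau\in\Sigma_2$, the weight
$g^*$ vanishes on $(\tau,1)+P_1^\perp$, which consists of unit multiples of
$(\tau,1)$. So this character sums to zero on every $P_1$-cell. By (a), the pairs
$(x,t)$ form a $\Sigma_2$-array, whose base is the set of first coordinates of
the surrounding $P_{n-2}$-cell. In particular,
\begin{equation}\label{eq:prec}
\mu_1=p,\ \mu_{n-2}=1\quad\Longrightarrow\quad\Sigma_1\prec\Sigma_2 .
\end{equation}

Next let $1\le k\le n-2$ and $\mu^*_k=p$. We claim that
\begin{equation}\label{eq:pos}
g^*(\xi,p^{n-k-1})>0\quad\text{if $\xi=0$, or if $\xi$ is a unit and $k\ge2$.}
\end{equation}
For $\xi=0$, this holds because $g^*$ has $a_0=p$ at step $k+1$. Let $\xi$ be a
unit, $k\ge2$, and $\chi=(\xi,p^{n-k-1})$. If $\mu^*_{k-1}=p$, then
$g^*(M_s/K_s)=p^2$ for the outer directions of step $k$, so
$g^*(\langle\chi\rangle/\langle p\chi\rangle)=p$ and $g^*(\chi)>0$. Otherwise put
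$j=n-k\ge2$, so that $\mu_j=p$ and $\mu_{j-1}=1$. Write a $P_j$-cell of $X$ as
$\{(x,y_0+p^{n-j-1}t)\}$. As $\Lambda_j=p^2$, it follows from (a) and (b) that
$(x,t\bmod p^2)$ is uniformly distributed on a product of two transversals. The
sum of $\chi$ over this cell is therefore nonzero. But $\chi+P_j^\perp$ consists
of unit multiples of $\chi$, so $g^*(\chi)=0$ would force this sum to vanish.
This proves (\ref{eq:pos}).

Let $T$ be the set of all sums $\sum_k(0,i_kp^{n-k-1})$ with $0\le i_k<p$, where
$k$ runs over the indices with $2\le k\le n-2$ and $\mu^*_k=p$. For a transversal
$E$, put
\[
W_E=\begin{cases}
\{(e,\sigma_0ep^{n-2})\mid e\in E\}&\text{if }\mu^*_1=1,\\
\{(e,tp^{n-2})\mid(e,t)\in R\}&\text{if }\mu^*_1=p,
\end{cases}
\]
where $R$ is a $\Sigma_1$-array with base $E$. In the second case $W_E$ is defined
only when $R$ exists, and this happens for at least one $E$ because
$\mu_{n-2}=1$. The set $T+W_E$ has $p\mu^*_1\cdots\mu^*_{n-2}$ points. The first
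coordinate of each of its differences is $0$ or a unit. By (\ref{eq:pos}) and the
choice of $\sigma_0$ and $R$, the weight $g^*$ is positive on all these
differences.

If $\mu^*_{n-2}=p$, choose $E$ for which $W_E$ is defined, and put
\[
Y=\bigcup_{i=0}^{p-1}\bigl(i(\tau_0,1)+T+W_E\bigr).
\]
A difference between two distinct parts is a unit multiple of $(\tau,1)$, where
$\tau=\tau_0$ or $\tau$ is a unit. In the latter case $g^*(\tau,1)>0$, since
$g^*(M_s/K_s)=p^2$ for $s\ne0,\infty$ at step $n-1$.

If $\mu^*_{n-2}=1$, then $\mu_1=p$. We choose a $\Sigma_2$-array, with base $E$
and fibres $F_e$, such that every $W_{F_e}$ is defined. If $\mu^*_1=1$, any
$\Sigma_2$-array will do. If $\mu^*_1=p$, then $|X|\ge p^3$ and
$|G|/|X|\ge p^3$, so $p$ is reversible and (\ref{eq:prec}) supplies the array.
Lift each $e\in E$ to $\ZZ_{p^n}$, and put
\[
Y=\bigcup_{e\in E}\bigl((0,e)+T+W_{F_e}\bigr).
\]
Since $\mu^*_{n-2}=1$, all second coordinates in $T+W_{F_e}$ are divisible by
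$p^2$. A difference between two distinct parts is thus a unit multiple of
$(\tau,1)$, where $\tau=(t-t')/(e-e')$ with $t\in F_e$ and $t'\in F_{e'}$. So
$\tau\notin\Sigma_2$.

In both cases $|Y|=p^2\mu^*_1\cdots\mu^*_{n-2}=g^*(\wG)=|G|/|X|$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be a prime, and let $A$ be a tile or a spectral set in
$\ZZ_{p^2}\times\ZZ_{p^n}$. Then $|A|$ is a power of $p$. If $p$ is reversible,
or $|A|\le p^2$, or $|A|\ge p^n$, then $A$ is both a tile and a spectral set.
\end{thm}
\begin{proof}
The groups $G=\ZZ_{p^m}\times\ZZ_{p^n}$ with $m\le2$ form a class closed under
subgroups and quotients. We prove the following by induction on $|G|$ in this
class. Let $f,g$ be complementary, with $f$ arithmetic and $g$ realized. Then
$f(G)$ is a power of $p$, and $f$ has a spectrum if $p$ is reversible or
$\min\{f(G),g(G)\}\le p^2$.

Replacing the family that realizes $g$ by one member $X$ does not enlarge the
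support of $g$ or change $g(G)$. So we may assume that $X$ alone realizes $g$. If
the pair is reducible, apply Lemma \ref{lem:tight}, the induction hypothesis and
Lemma \ref{lem:lift}. Suppose it is irreducible. If $f$ is homogeneous, apply
Lemma \ref{lem:lift}. If $G=\ZZ_{p^2}\times\ZZ_{p^2}$, apply
Lemma \ref{lem:two}. In all other cases $g$ is rigid, by Lemma \ref{lem:small}
and Theorem \ref{thm:class}. Then $f(G)=|G|/|X|$ is a power of $p$, and the set
$Y$ of Lemma \ref{lem:build} is a spectrum of $f$, since $f^*g^*$ vanishes
outside $0$. This completes the induction.

Now let $h$ be the weight realized by $A$. If $A$ has a complement $X$, take $f=h$
and let $g$ be realized by $X$. A spectrum of $f$ is a spectrum of $A$. If $A$ has
a spectrum $X$, work in $\wG\cong G$, take $f=h^*$, and let $g$ be realized by $X$.
Then $f(\wG)=|G|/|A|$, and a spectrum of $f$ is a complement of $A$.
\end{proof}

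\begin{cor}
Fuglede's conjecture holds in $\ZZ_4\times\ZZ_{2^n}$ and $\ZZ_9\times\ZZ_{3^n}$
for every $n$, and in $\ZZ_{p^2}\times\ZZ_{p^3}$ for every prime $p$.
\end{cor}

In the last step of the proof of Theorem \ref{thm:main}, we may let $h$ be
realized by all complements of $X$, or by all sets with spectrum $X$. Thus, in the
groups of the corollary, the complements of any tile have a common spectrum (a
universal spectrum in the sense of \cite{LW}), and the sets with a given spectrum
have a common complement.

\end{document}
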